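# Macdonald Polynomials and Traces on Tensor Powers of Irreducible Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for $t=q^k$ the Macdonald polynomial $P_{k\Lambda}$ is the trace of a product of $k-1$ trigonometric $R$-matrices on the $k$-th tensor power of the irreducible module $V_\Lambda$ of quantum $\mathfrak{gl}_N$. The diagonal entries of this operator in the Gelfand–Tsetlin basis are Macdonald's tableau weights. Consequently every Macdonald polynomial at $t=q^k$, straight or skew, is a trace on a tensor product of $k$ Schur modules, and each of its Schur coefficients is a trace on a Littlewood–Richardson multiplicity space. With Verma modules in place of $V_\Lambda$, the same formula gives the Macdonald functions with complex parts.

*2020 Mathematics Subject Classification:* 33D52; 05E05; 17B37; 20C08

## 1 Introduction

A Schur polynomial is the character of an irreducible representation. This accounts for its tableau formula and, through Verma modules, for its extension to complex parts [Ka]. The aim of this paper is to give a comparable description of Macdonald polynomials on all the curves $t=q^k$, $k=1,2,\dots$.

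Schlosser [Sc] proposed Macdonald functions with complex parts, defined by the recursion of [LS]. He asked whether they have the usual properties, and noted that they do not reduce to Kadell's functions at $q=t$. Noumi and Shiraishi [NS] later obtained a multiple basic hypergeometric series that is a self-dual eigenfunction of the Macdonald operators. That series is the extension to complex parts used here.

Two earlier trace formulas are closest to ours.

- Etingof and Kirillov [EK] write $P_\lambda(q,q^k)$ as a *quotient* of two vector-valued traces of intertwiners. The division hides the Schur expansion.
- Garbali and Gunna [GG], building on [FH, GZ], write skew Macdonald functions as partition functions of a vertex model on a cone. Their model has one vector representation for each cell, with its content as spectral parameter.

We prove that, for every partition $\Lambda$,
$$
P_{k\Lambda}(x;q,q^k)=\operatorname{Tr}_{V_\Lambda^{\otimes k}}\Big(x\,\check R_{k-1,k}(q^{k-1})\cdots\check R_{23}(q^2)\,\check R_{12}(q)\Big).\tag{1.1}
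$$
Here $V_\Lambda$ is the irreducible $U_v(\mathfrak{gl}_N)$-module with $v^2=t$, and $\check R(z)$ is its normalized $R$-matrix. The symbol $x$ acts on weight $\nu$ by $x^\nu$. Thus $P_{k\Lambda}$ is a twisted $k$-th power of $s_\Lambda$. No restriction is placed on $\Lambda$, so $V_\Lambda\otimes V_\Lambda$ may have arbitrarily large multiplicities. The pattern $q,q^2,\dots,q^{k-1}$ is that of a corner transfer matrix, as in the energy formula for Kostka polynomials [NY].

Our main result, Theorem 5.1, refines (1.1). It identifies the branching rule of Macdonald polynomials with the Gelfand–Tsetlin decomposition of $V_\Lambda^{\otimes k}$. From it we obtain a trace formula for *every* skew shape (Corollary 5.3) and for complex parts (Theorem 6.1).

The Schur coefficients that we express as traces are the subject of Haglund's positivity conjecture (see [Yo, BD]). We do not prove that conjecture. Section 7 contains only a weak positivity statement.

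Section 2 collects what we need about Macdonald polynomials, and Section 3 sets up the $R$-matrices. Section 4 computes the operator in (1.1) for generic modules by means of a multivariable summation. The trace formula is proved in Section 5 and extended to complex parts in Section 6. Section 7 discusses positivity.

## 2 Preliminaries on Macdonald polynomials

Throughout, $k$ is a positive integer, $0<q<1$ and $t=q^k$. The identities obtained are rational in $q$, so they also hold for indeterminate $q$. Partitions are compared in dominance order, and $\ell^+$ is the decreasing rearrangement of a sequence $\ell$.

From [Ma, Ch. VI, §7] we use
$$
P_{\lambda/\mu}=\sum_T\psi_Tx^T,\qquad P_\lambda(X+X')=\sum_\mu P_\mu(X)P_{\lambda/\mu}(X'),\qquad \omega_{q,t}P_{\lambda/\mu}(q,t)=Q_{\lambda'/\mu'}(t,q).\tag{2.1}
$$
The weight $\psi_T>0$ of a semistandard tableau is the product of the weights of its horizontal strips. Put $f(u)=(tu;q)_\infty/(qu;q)_\infty$ and $\hat\lambda_i=q^{\lambda_i}t^{1-i}$. If $\mu$ has $p$ parts, then by [Ma, Ch. VI, §6, Ex. 2]
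$$
\psi_{\lambda/\mu}=\prod_{1\le i\le j\le p}\frac{f(\hat\mu_i/\hat\mu_j)}{f(\hat\lambda_i/\hat\mu_j)}\prod_{1\le i<j\le p+1}\frac{f(\hat\lambda_i/t\hat\lambda_j)}{f(\hat\mu_i/t\hat\lambda_j)}.\tag{2.2}
$$

### 2.1 Fillings of separate rows

Define
$$
\rho(w)=\frac{(1-qw)(1-tw/q)}{(1-w)(1-tw)}=\frac{f(qw)f(w/q)}{f(w)^2}.
$$
It satisfies $\rho(1/tw)=\rho(w)$.

Given $\ell\in\mathbb N^p$ and indeterminates $a_1,\dots,a_p$, consider $p$ rows whose cells are labelled $a_iq^s$, $0\le s<\ell_i$. Set
$$
G_\ell(X;a)=\sum_Tx^T\prod_{T(y)<T(y')}\rho(y'/y),
$$
where $T$ runs over the fillings that increase weakly with $s$ in each row.

**Lemma 2.1.** *$G_\ell(X;a)$ is a linear combination of the $P_\nu(X)$ with $\nu\ge\ell^+$.*

*Proof.* Let $\gamma$ have $p$ positive parts with large gaps, and put $\lambda=\gamma+\ell$ and $a_i=\hat\gamma_i$. Such points $a$ are Zariski dense, so it suffices to treat them.

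For $\gamma\subset\mu\subset\lambda$, formula (2.2) gives
$$
\frac{\psi_{\lambda/\mu}\psi_{\mu/\gamma}}{\psi_{\lambda/\gamma}}=\prod_{i\le j}\frac{f(\hat\mu_i/\hat\mu_j)f(\hat\lambda_i/\hat\gamma_j)}{f(\hat\lambda_i/\hat\mu_j)f(\hat\mu_i/\hat\gamma_j)}\prod_{i<j}\frac{f(\hat\mu_i/t\hat\mu_j)f(\hat\gamma_i/t\hat\lambda_j)}{f(\hat\mu_i/t\hat\lambda_j)f(\hat\gamma_i/t\hat\mu_j)}.
$$
By telescoping, the $(i,j)$ factor of the first product is $\prod\rho(y'/y)$, over $y'$ in row $i$ of $\lambda/\mu$ and $y$ in row $j$ of $\mu/\gamma$. The $(i,j)$ factor of the second is $\prod\rho(y/ty')=\prod\rho(y'/y)$, over $y$ in row $i$ of $\mu/\gamma$ and $y'$ in row $j$ of $\lambda/\mu$. Induction on the number of letters now gives $G_\ell=P_{\lambda/\gamma}/\psi_{\lambda/\gamma}$.

The columns of $\lambda'/\gamma'$ have lengths $\ell_i$. Hence $Q_{\lambda'/\gamma'}(t,q)$ involves only monomials $m_\sigma$ with $\sigma\le(\ell^+)'$, and therefore only those $Q_\sigma(t,q)$. Apply $\omega_{q,t}^{-1}$ and (2.1). ∎

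### 2.2 Columns modulo $k$

For $0\le j<k$, let $\lambda^{(j)}$ be the partition formed by columns $j+1,j+1+k,\dots$ of $\lambda$. Then
$$\lambda^{(j)}_i=\lceil(\lambda_i-j)/k\rceil,\qquad \lambda=\sum_j\lambda^{(j)},\qquad (k\Lambda)^{(j)}=\Lambda.$$
For a $k$-tuple of partitions $\kappa=(\kappa^0,\dots,\kappa^{k-1})$ define the multiset
$$
c(\kappa)=\{q^jt^{b-a}:\ 0\le j<k,\ (a,b)\in\kappa^j\}.
$$
It determines $\kappa$. We write $c(\lambda)=c(\lambda^{(0)},\dots,\lambda^{(k-1)})$. This is the multiset of contents $q^{b-1}t^{1-a}$ of the cells $(a,b)$ of $\lambda$.

**Lemma 2.2.** *Suppose each $\kappa^j$ has at most $p$ rows, and that for some $\ell\in\mathbb N^p$*
$$c(\kappa)=\{q^st^{1-i}:1\le i\le p,\ 0\le s<\ell_i\}.$$
*Then $\lambda=\sum_j\kappa^j$ satisfies $c(\kappa)=c(\lambda)$ and $\ell^+\ge\lambda$.*

*Proof.* Put $e_i=\ell_i-k(i-1)$, and let $e^*_1\ge\dots\ge e_p^*$ be these numbers sorted. The multiplicity of $q^jt^s$ in the given multiset is
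$$\#\{i:1-i\le s\}-\#\{i:\lceil(e_i-j)/k\rceil\le s\}.$$
Its multiplicity in $c(\kappa)$ is $\#\{i:1-i\le s\}-\#\{i:\kappa^j_i-i+1\le s\}$. Hence $\kappa^j_i-i+1=\lceil(e^*_i-j)/k\rceil$.

Summing over $j$ gives $\lambda_i=e_i^*+k(i-1)$, and so $\kappa^j=\lambda^{(j)}$. If $I$ indexes the $r$ largest $e_i$, then $\sum_{i\in I}\ell_i\ge\lambda_1+\dots+\lambda_r$. ∎

## 3 Affine Hecke algebras and $R$-matrices

### 3.1 Modules

Let $H_n$ be the Hecke algebra of $S_n$, with $(T_i-t)(T_i+1)=0$. The affine Hecke algebra $\widehat H_n$ has in addition commuting invertible generators $Y_1,\dots,Y_n$. They satisfy $T_iY_iT_i=tY_{i+1}$, and $T_iY_j=Y_jT_i$ for $j\ne i,i+1$.

All modules are finite dimensional over $\mathbb C$. We write $\circ$ for the induction product, and $M(z)$ for $M$ with every $Y_i$ multiplied by $z$. The Specht module $S^\Lambda$ is made an $\widehat H_n$-module by $Y_1=1$. Its $Y$-eigenvalues are then $t^{b-a}$, $(a,b)\in\Lambda$.

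The intertwining elements
$$
\tau_i=\big(T_i(1-u_i)+1-t\big)(1-tu_i)^{-1},\qquad u_i=Y_i/Y_{i+1},
$$
satisfy the Coxeter relations of $S_n$, and $\tau_ig(Y)=(s_ig)(Y)\tau_i$ (see [Lu, §5]).

Let $N_c$ be the principal series module generated by a vector $v_c$ of weight $c\in(\mathbb C^*)^n$. As an $H_n$-module it is free on $v_c$. Suppose the $c_i$ are distinct and $c_j\ne tc_i$ for $i<j$. Then the vectors $v_{wc}=\tau_wv_c$ depend regularly on $c$ and form a basis of weight vectors. They satisfy
$$
(y_{i+1}-y_i)\,T_iv_y=(y_{i+1}-ty_i)\,v_{s_iy}-(1-t)y_{i+1}\,v_y.\tag{3.1}
$$

For $a\in(\mathbb C^*)^p$ and $\mathbf n\in\mathbb N^p$, let $M(a;\mathbf n)$ be the induction product of $p$ one-dimensional modules. On the $i$-th of these, every $T$ acts by $t$ and the $Y$'s act by the segment $(a_i,a_it,\dots,a_it^{n_i-1})$.

We use Zelevinsky's theorem ([Ze, Thms. 6.1, 7.1]; see [Ro] and [CG, Ch. 8] for $t$ not a root of unity). The simple modules with spectrum in $t^{\mathbb Z}$ are indexed by multisets $\mathfrak m$ of segments, and in the Grothendieck group
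$$[M_{\mathfrak m}]=[L_{\mathfrak m}]+\sum_{\mathfrak m'\prec\mathfrak m}c_{\mathfrak m'}[L_{\mathfrak m'}].$$
The order is generated by replacing two linked segments by their union and intersection. This operation preserves the multiset of starting points, if empty segments are kept.

Let $\Lambda$ have $p$ rows and put $a^0=(1,t^{-1},\dots,t^{1-p})$. The simple module $S^\Lambda$ is a quotient of $M(a^0;\Lambda)$. Inverting the unitriangular relations above gives
$$
[S^\Lambda]\ \text{ is an integer combination of classes }\ [M(a^0;\mathbf n)],\quad \mathbf n\in\mathbb N^p.\tag{3.2}
$$

### 3.2 The operator $A_M$

Let $M,M'$ be $\widehat H_n$-modules such that no eigenvalue on $M'$ is $t^{\pm1}$ times an eigenvalue on $M$. Let $w\in S_{2n}$ exchange the two blocks. Then $h\otimes u\otimes u'\mapsto h\tau_w\otimes u'\otimes u$ is an isomorphism $M\circ M'\to M'\circ M$. It is natural in both arguments.

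The isomorphism $M\circ M(z)\to M(z)\circ M$ can be viewed as an endomorphism $R(z)$ of the underlying $H_{2n}$-module. For $n=1$ it is right multiplication by $((1-z)T_1+1-t)/(1-tz)$.

Call $M$ *admissible* if no quotient of two of its $Y$-eigenvalues is $q^e$ with $e\in\mathbb Z\setminus k\mathbb Z$. For such $M$ put $m=kn$ and
$$
I(M)=M\circ M(q)\circ\cdots\circ M(q^{k-1}),\qquad A_M=R_{k-1,k}(q^{k-1})\cdots R_{12}(q)\in\operatorname{End}_{H_m}I(M).
$$
The operator $A_M$ commutes with $H_m$, but in general not with the $Y_i$.

Fix multisets $\boldsymbol\chi=(\chi_1,\dots,\chi_r)$ of sizes $m_1\le\dots\le m_r=m$. Let $E_{\boldsymbol\chi}$ be the projection of $I(M)$ onto the joint generalized eigenspace where, for each $b$, the symmetric polynomials in $Y_1,\dots,Y_{m_b}$ take their values at $\chi_b$. It commutes with $H'=H_{m_1}\otimes H_{m_2-m_1}\otimes\cdots$. For alphabets $X_1,\dots,X_r$ define
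$$
C_{\boldsymbol\chi}(M)=\sum_{\mu^1,\dots,\mu^r}\operatorname{Tr}\Big(E_{\boldsymbol\chi}A_M\,\Big|\operatorname{Hom}_{H'}\big(S^{\mu^1}\boxtimes\cdots\boxtimes S^{\mu^r},I(M)\big)\Big)\prod_b s_{\mu^b}(X_b).
$$
By Young's rule, the coefficient of $x^\nu$ is the trace of $E_{\boldsymbol\chi}A_M$ on the coinvariants $I(M)_\nu$. This is the quotient of $I(M)$ by the images of $T_i-t$ for the generators $T_i$ of the parabolic subalgebra $H_\nu$.

**Lemma 3.1.** *$C_{\boldsymbol\chi}$ is additive on short exact sequences of admissible modules.*

*Proof.* Let $M_0\subset M$ and $M_1=M/M_0$. Filter $I(M)$ by the number of factors lying in $M_0$. The associated graded module is the sum of the modules $M_{i_1}\circ M_{i_2}(q)\circ\cdots\circ M_{i_k}(q^{k-1})$.

The projection $E_{\boldsymbol\chi}$ preserves each summand. By naturality, $A_M$ maps the summand $(i_1,\dots,i_k)$ to the summand $(i_2,\dots,i_k,i_1)$. Only the two constant sequences contribute to the trace. ∎

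### 3.3 Normalization

The module $S^{2\Lambda}$ occurs once in $S^\Lambda\circ S^\Lambda$. For $z\notin t^{\mathbb Z}$, the map $R(z)$ acts on it by a nonzero scalar $\zeta(z)$. Put
$$
\check R(z)=R(z)/\zeta(z),\qquad \mathcal A_\Lambda=\check R_{k-1,k}(q^{k-1})\cdots\check R_{12}(q),\qquad \zeta=\prod_{j=1}^{k-1}\zeta(q^j).
$$

The Schur–Weyl functor $M\mapsto(\mathbb C^N)^{\otimes n}\otimes_{H_n}M$ takes $\circ$ to $\otimes$, coinvariants to weight spaces, and $S^\Lambda$ to $V_\Lambda$. It takes $\widehat H_n$-modules to modules over the quantum loop algebra, and $S^\Lambda(z)$ to an evaluation module [Ji, CP]. The tensor product of two such evaluation modules is irreducible when the ratio of their parameters is not in $t^{\mathbb Z}$ [MT].

So $\check R(z)$ becomes the usual $R$-matrix on $V_\Lambda\otimes V_\Lambda$, normalized to fix the highest vector. We keep the same notation for it.

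## 4 A multivariable summation

Call $y\in(\mathbb C^*)^m$ *regular* if $y_i/y_j\notin\{1,t\}$ for all $i\ne j$. Define
$$
K(y,\eta)=\prod_{i<j}\frac{(y_i-\eta_j)(ty_j-\eta_i)}{(ty_j-y_i)(\eta_i-\eta_j)}.
$$
Numerators of this form are familiar as weight functions [TV], and symmetrizations like (4.1) below are standard for the six-vertex model. We include the short proof.

**Proposition 4.1.** *We have*
$$
\sum_{w\in S_m}K(y,w\eta)=1.\tag{4.1}
$$
*For regular $y^0,\eta^0$, the map $N_{y^0}\to N_{\eta^0}$ given by $v_y\mapsto\sum_{\eta\in S_m\eta^0}K(y,\eta)v_\eta$ is $H_m$-linear.*

*Proof.* For $m=2$, expansion gives $K(y,\eta)+K(y,s_1\eta)=1$ and
$$
\sum_{\eta'\in S_2\eta}K(y,\eta')(\eta'_2-t\eta'_1)=\frac{t(y_1+y_2)(\eta_1+\eta_2)-(1+t)(ty_1y_2+\eta_1\eta_2)}{ty_2-y_1}.
$$
The right side is $y_2-ty_1$ times a symmetric function of $y$.

Consider the transpose of (3.1), acting on functions of $y$. Its $t$-eigenspace consists of the $s_i$-symmetric functions. Its $(-1)$-eigenspace consists of their multiples by $y_{i+1}-ty_i$.

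For general $m$, the kernel $K$ is its $(i,i+1)$ factor times a function that is $s_i$-symmetric in $y$ and in $\eta$ separately. So the transposed map respects both eigenspaces, which proves $H_m$-linearity.

The same factorization shows that the sum in (4.1) is symmetric in $y$. Its only possible poles are at $y_i=ty_j$ with $i<j$, so by symmetry it has none. It is bounded as $y_1\to\infty$, hence independent of $y$. At $y=\eta$ only the term $w=1$ is nonzero, and it equals $1$. ∎

The next proposition is where $t=q^k$ is used.

**Proposition 4.2.** *Suppose $c_i/c_j\notin q^{\mathbb Z}$ for $i\ne j$. Put $y^0=(c,qc,\dots,q^{k-1}c)$, so that $I(N_c)=N_{y^0}$. Then*
$$
A_{N_c}v_y=\sum_{\eta\in S_my^0}K(y,q\eta)\,v_\eta.\tag{4.2}
$$

*Proof.* Put $y^1=(qc,\dots,q^{k-1}c,c)$, and note that $qy^0=(qc,\dots,q^{k-1}c,tc)$. Identify $N_{y^0}$, $N_{y^1}$ and $N_{qy^0}$ with $H_m$ through their generators. Then $A_{N_c}$ is the composite
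$$
N_{y^0}\longrightarrow N_{y^1}\stackrel{\iota}{\longrightarrow}N_{qy^0}\longrightarrow N_{y^0}.
$$
The first map is the product of the $R$-matrices, and it sends $v_y$ to $v_y$. The other two are the identity of $H_m$. The last sends $v_{q\eta}$ to $v_\eta$, because the $\tau_i$ involve only ratios.

It remains to show that $\iota$ is the map of Proposition 4.1. Both are $H_m$-linear, so we compare them on the generator $v_{y^1}$. Suppose $\eta\in S_m(qy^0)$ and $K(y^1,\eta)\neq0$.

- For $i\le m-n$ we have $y^1_i=qy^0_i$. The factors $y_i^1-\eta_j$ force this number to occupy a position $\le i$ in $\eta$.
- For $j>m-n$ we have $ty^1_j=qy^0_j$. The factors $ty^1_j-\eta_i$ force this number to occupy a position $\ge j$.

Hence $\eta=qy^0$, and its coefficient is $1$ by (4.1). ∎

From (4.2) we recover, for the modules $M(a;\mathbf n)$, a formula of the type found in [FH, GG].

**Corollary 4.3.** *Suppose $a_i/a_j\notin q^{\mathbb Z}$ for $i\ne j$. Then*
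$$
C_{\boldsymbol\chi}(M(a;\mathbf n))=\sum_Tx^T\prod_{T(y)<T(y')}\rho(y'/y).
$$
*Here $T$ runs over the weakly increasing fillings of the rows $\{a_iq^s:0\le s<kn_i\}$ by letters of the ordered alphabet $X_1<\dots<X_r$, such that for each $b$ the cells with letters in $X_1,\dots,X_b$ form $\chi_b$.*

*Proof.* Let $c$ list the segments one after another, each in *decreasing* order. The basis $v_y$ of $I(N_c)$ is regular at this $c$.

Call an ordering $y$ *increasing* if $u$ precedes $tu$ whenever both occur. By (3.1), the increasing $v_y$ span a submodule of $N_c$. It is generated by a vector on which the parabolic subalgebra acts as in the definition of $M=M(a;\mathbf n)$. Counting dimensions shows that it is isomorphic to $M$. Thus $I(M)\subset I(N_c)$ is also spanned by its increasing $v_y$. For increasing $y$ no denominator of $K(y,q\eta)$ vanishes, so (4.2) holds by continuity.

Fix a composition $\nu$. Cutting $y$ into blocks of sizes $\nu_1,\nu_2,\dots$ gives a filling $T$ of the cells. By (3.1),
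$$(T_i-t)v_y=\frac{y_{i+1}-ty_i}{y_{i+1}-y_i}\,(v_{s_iy}-v_y).$$
Increasing orderings with the same filling are connected by adjacent transpositions inside blocks that preserve this property. Hence $I(M)_\nu$ has a basis indexed by the fillings of weight $\nu$ with $T(u)\le T(tu)$. The projection $E_{\boldsymbol\chi}$ is diagonal in this basis.

To find the diagonal entry of $A_M$ at $T$, sum $K(y,q\eta)$ over the orderings $\eta$ with filling $T$. The factors inside each block sum to $1$ by (4.1). A pair of cells $u,u'$ with $T(u)<T(u')$ contributes
$$
\frac{(u-qu')(tu'-qu)}{(tu'-u)(qu-qu')}=\rho(u'/u).
$$
None of these factors has a pole. Since $\rho(1/q)=0$ when $k>1$, the product vanishes unless $T(u)\le T(qu)$ throughout. For $k=1$ this condition already holds. ∎

## 5 The trace formula

Let $\Lambda$ be a partition of $n$. Mackey's theorem shows that the restriction of $I(S^\Lambda)$ to $\widehat H_{m_1}\otimes\widehat H_{m-m_1}$ is
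$$
\bigoplus_\kappa\big(S^{\kappa^0}\circ\cdots\circ S^{\kappa^{k-1}}(q^{k-1})\big)\boxtimes\big(S^{\Lambda/\kappa^0}\circ\cdots\circ S^{\Lambda/\kappa^{k-1}}(q^{k-1})\big).\tag{5.1}
$$
The sum is over $k$-tuples of partitions $\kappa^j\subset\Lambda$ of total size $m_1$. It is direct because the first factors have distinct central characters $c(\kappa)$.

**Theorem 5.1** (The refined trace formula). *Let $\chi_r=c(k\Lambda)$. If there are partitions $\lambda^b$ with $\chi_b=c(\lambda^b)$ for all $b$, then*
$$
\zeta^{-1}C_{\boldsymbol\chi}(S^\Lambda)=P_{\lambda^1}(X_1)\,P_{\lambda^2/\lambda^1}(X_2)\cdots P_{k\Lambda/\lambda^{r-1}}(X_r).
$$
*Otherwise $C_{\boldsymbol\chi}(S^\Lambda)=0$.*

*Proof.* We first prove the following claim.

$(*)$ *$C_{\boldsymbol\chi}(S^\Lambda)$ vanishes unless $\chi_1=c(\lambda)$ for a partition $\lambda$. In that case it is $P_\lambda(X_1)$ times a function of $X_2,\dots,X_r$.*

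By (5.1) we may assume that $\chi_1=c(\kappa)$ with all $\kappa^j\subset\Lambda$. Put $\lambda=\sum_j\kappa^j$.

*Upper bound.* By (5.1), only those $s_\mu(X_1)$ occur that occur in $\prod_js_{\kappa^j}$. They satisfy $\mu\le\lambda$. So only $P_\mu(X_1)$ with $\mu\le\lambda$ occur.

*Lower bound.* We show that only $P_\mu(X_1)$ with $\mu\ge\lambda$ occur, and that none occur unless $c(\kappa)=c(\lambda)$. By Lemma 3.1 and (3.2), it suffices to show this for each module $M(a^0;\mathbf n)$.

Let $a\to a^0$ through points with $a_i/a_j\notin q^{\mathbb Z}$. The $H_m$-module $I(M(a;\mathbf n))$ does not depend on $a$. The operators $A$ and $Y_i$ are continuous at $a^0$, since admissibility is an open condition. By continuity of spectral projections, $C_{\boldsymbol\chi}(M(a^0;\mathbf n))$ is the limit of the sum of the $C_{\boldsymbol\chi'}(M(a;\mathbf n))$ over the joint eigenvalues $\boldsymbol\chi'$ that tend to $\boldsymbol\chi$.

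Apply Corollary 4.3 to such a $\boldsymbol\chi'$. The result is zero unless $\chi_1'$ consists of initial parts of the rows, of lengths $\ell_1,\dots,\ell_p$ say. In that case, the factors $\rho$ that involve a cell outside $\chi'_1$ do not depend on the letters inside $\chi'_1$. So $C_{\boldsymbol\chi'}$ is $G_\ell(X_1;a)$ times a function of the other alphabets.

Since $\chi_1'\to c(\kappa)$, Lemma 2.2 gives $c(\kappa)=c(\lambda)$ and $\ell^+\ge\lambda$. By Lemma 2.1, each term involves only $P_\mu(X_1)$ with $\mu\ge\lambda$. Individual terms may have poles at $a^0$, but their sum lies in a fixed finite-dimensional subspace, and so does its limit. This proves the lower bound, and with it $(*)$.

*Induction on $r$.* For $r=1$, claim $(*)$ shows that the trace is a multiple of $P_{k\Lambda}$. The module $S^{k\Lambda}$ occurs once in $I(S^\Lambda)$, and every $\check R_{j,j+1}$ fixes it. So the multiple is $\zeta$.

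For $r>1$, fix $\chi_2,\dots,\chi_r$ and sum over all $\chi_1$ of size $m_1$. By $(*)$ the sum has the form
$$\sum_{\lambda\vdash m_1}P_\lambda(X_1)\,h_\lambda(X_2,\dots,X_r),$$
where the term $\lambda$ comes from $\chi_1=c(\lambda)$ alone.

The projections for the different $\chi_1$ add up to the identity. So the sum is also the part of degree $m_1$ in $X_1$ of $C_{(\chi_2,\dots,\chi_r)}(S^\Lambda)$, evaluated at $X_1+X_2,X_3,\dots,X_r$. The induction hypothesis, the branching rule in (2.1), and the linear independence of the $P_\lambda(X_1)$ now determine $h_\lambda$ as claimed. ∎

### 5.1 The Gelfand–Tsetlin basis

Take $r=N$ and $m_b=\nu_1+\dots+\nu_b$. Iterating (5.1) shows that the projections $E_{\boldsymbol\chi}$ split the weight space $\nu$ of $V_\Lambda^{\otimes k}$ into lines. These are indexed by the $k$-tuples $(T^0,\dots,T^{k-1})$ of semistandard tableaux of shape $\Lambda$ and total weight $\nu$. This is the Gelfand–Tsetlin basis of the tensor product of evaluation modules (cf. [NT]).

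Interleaving the columns of $T^0,\dots,T^{k-1}$ gives a column-strict filling $T$ of $k\Lambda$.

**Corollary 5.2.** *Formula (1.1) holds. The diagonal entry of $\mathcal A_\Lambda$ at $(T^0,\dots,T^{k-1})$ is $\psi_T$ if $T$ is semistandard, and $0$ otherwise.*

*Proof.* Formula (1.1) is the case $r=1$ of Theorem 5.1. The filling $T$ is semistandard exactly when, for each $b$, its entries $\le b$ form the diagram of a partition. Apply the theorem with $X_b=\{x_b\}$. ∎

**Example.** Take $k=2$ and $\Lambda=(n)$. The $R$-matrix acts on $V_{(2n-j,j)}$ by $\prod_{s=n-j+1}^n(z-t^s)/(1-zt^s)$. At $z=q$ this telescopes, and (1.1) becomes
$$
P_{(2n)}(q,q^2)=\sum_{j=0}^nq^j\,\frac{1-q^{2n-2j+1}}{1-q^{2n+1}}\,s_{(2n-j,j)}.
$$
This agrees with the Cauchy identity.

### 5.2 Arbitrary shapes

Let $\mu\subset\lambda$ be any partitions, and choose $\Lambda$ with $\lambda\subset k\Lambda$. Let $W_{\lambda/\mu}$ be the finite Hecke algebra module induced from the $k$ skew Specht modules $S^{\lambda^{(j)}/\mu^{(j)}}$. For $\boldsymbol\chi=(c(\mu),c(\lambda),c(k\Lambda))$, the image of $E_{\boldsymbol\chi}$ is $W_\mu\boxtimes W_{\lambda/\mu}\boxtimes W_{k\Lambda/\lambda}$.

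Let $T_0$ be the tableau of shape $k\Lambda/\lambda$ whose columns read $1,2,3,\dots$, and let $\sigma$ be its weight. Since $\mu$ and $\sigma$ are the highest weights, $S^\mu$ occurs once in $W_\mu$ and $S^\sigma$ occurs once in $W_{k\Lambda/\lambda}$. So $E_{\boldsymbol\chi}\mathcal A_\Lambda$ acts on $S^\mu\boxtimes W_{\lambda/\mu}\boxtimes S^\sigma$ as $1\otimes B\otimes1$ for some endomorphism $B$. Put $\mathcal A_{\lambda/\mu}=B/\psi_{T_0}$.

**Corollary 5.3** (A trace formula for every skew shape). *The operator $\mathcal A_{\lambda/\mu}$ gives a $U_v(\mathfrak{gl}_N)$-endomorphism of $\mathcal V=\bigotimes_{j=0}^{k-1}V_{\lambda^{(j)}/\mu^{(j)}}$, and*
$$
P_{\lambda/\mu}(x;q,q^k)=\operatorname{Tr}_{\mathcal V}(x\,\mathcal A_{\lambda/\mu})=\sum_\nu\operatorname{Tr}\big(\mathcal A_{\lambda/\mu}\,\big|\operatorname{Hom}(V_\nu,\mathcal V)\big)\,s_\nu(x).
$$
*In particular, $s_\nu$ can occur in $P_{\lambda/\mu}(q,q^k)$ only if it occurs in $\prod_js_{\lambda^{(j)}/\mu^{(j)}}$.*

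*Proof.* In Theorem 5.1, take the coefficient of $s_\mu(X_1)s_\sigma(X_3)$. The coefficient of $s_\mu$ in $P_\mu$ is $1$. The coefficient of $s_\sigma$ in $P_{k\Lambda/\lambda}$ is $\psi_{T_0}$. ∎

## 6 Macdonald functions with complex parts

Let $Q_+$ be the monoid generated by the positive roots of $\mathfrak{gl}_N$. For generic $\lambda\in\mathbb C^N$ there is a unique formal series
$$F_\lambda(x;q,t)=x^\lambda\sum_{\beta\in Q_+}f_\beta\,x^{-\beta},\qquad f_0=1,$$
satisfying
$$
\sum_{i=1}^N\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}\,T_{q,x_i}F_\lambda=\Big(\sum_{i=1}^Nq^{\lambda_i}t^{N-i}\Big)F_\lambda .
$$
This is the multiple basic hypergeometric series of [NS].

The equation is a triangular recursion for the $f_\beta$, so each $f_\beta$ is rational in the $q^{\lambda_i}$. For a partition $\lambda$ at which the finitely many denominators involved do not vanish, $f_\beta$ is the corresponding coefficient of $P_\lambda$.

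Let $M_\lambda$ be the Verma module of $U_v(\mathfrak{gl}_N)$, made an evaluation module in the same way as $V_\Lambda$.

**Theorem 6.1.** *For generic $\lambda\in\mathbb C^N$ and $0<j<k$, the normalized $R$-matrix $\check R(q^j)$ exists on $M_\lambda\otimes M_\lambda$. On each weight space it is rational in the $v^{\lambda_i}$, and*
$$
F_{k\lambda}(x;q,q^k)=\operatorname{Tr}_{M_\lambda^{\otimes k}}\Big(x\,\check R_{k-1,k}(q^{k-1})\cdots\check R_{12}(q)\Big).
$$

*Proof.* Identify all the $M_\lambda$ with the negative part of $U_v(\mathfrak{gl}_N)$. Each element of the quantum loop algebra then acts between weight spaces of a tensor product of evaluation Verma modules by a matrix of Laurent polynomials in the $v^{\lambda_i}$.

Fix $\beta\in Q_+$. If $\Lambda$ is a partition with large gaps, the weight spaces of $M_\Lambda$ and $V_\Lambda$ agree down to depth $\beta$. For one such $\Lambda$, use irreducibility to choose elements $u_1,\dots,u_d$ of the loop algebra that send the highest vector of the source of $\check R(q^j)$ to a basis of its weight space of depth $\beta$.

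Let $B_1(\lambda)$ and $B_2(\lambda)$ be the matrices of the images of the highest vector under $u_1,\dots,u_d$, in the source and in the target. Then $\det B_1\not\equiv0$. Define $\check R(q^j)=B_2B_1^{-1}$ on this weight space.

This agrees with the finite-dimensional $R$-matrix at every partition with large gaps where $\det B_1\neq0$. Such partitions are Zariski dense. So each intertwining relation holds identically in $\lambda$.

The coefficients of $x^{k\lambda-\beta}$ on the two sides of the asserted formula are rational in the $v^{\lambda_i}$. By (1.1) they agree on a Zariski dense set. ∎

For $k=1$ this is the Verma character $x^\lambda/\prod_{i<j}(1-x_j/x_i)$. Its alternating sum over the shifted Weyl group orbit is the ratio of alternants used in [Ka]. We do not claim that the $F_\lambda$ coincide with the functions defined in [Sc].

## 7 Remarks on Schur positivity

Haglund's conjecture states that $J_\lambda(q,q^k)/(1-q)^{|\lambda|}$ has Schur coefficients in $\mathbb N[q]$. Corollary 5.3 identifies these coefficients as
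$$
\prod_{s\in\lambda}\frac{1-q^{a(s)+k(l(s)+1)}}{1-q}\ \cdot\ \operatorname{Tr}\Big(\mathcal A_\lambda\,\Big|\operatorname{Hom}\big(V_\nu,\ V_{\lambda^{(0)}}\otimes\cdots\otimes V_{\lambda^{(k-1)}}\big)\Big),
$$
where $a(s)$ and $l(s)$ are the arm and leg lengths, and $\mathcal A_\lambda$ is the operator $\mathcal A_{\lambda/\varnothing}$ of Section 5.2. We have not been able to show that these traces are nonnegative. The corresponding statement for determinants holds for the operator of (1.1).

**Proposition 7.1.** *For $0<q<1$, the determinant of $\check R_{k-1,k}(q^{k-1})\cdots\check R_{12}(q)$ on each nonzero space $\operatorname{Hom}(V_\nu,V_\Lambda^{\otimes k})$ is positive. In particular, the coefficient of $s_\nu$ in $P_{k\Lambda}(q,q^k)$ is positive whenever $s_\nu$ occurs exactly once in $s_\Lambda^k$.*

*Proof.* The matrix $\check R(z)$ is rational in $z$, and it is real and invertible for $t<z<1$. Its lowest Laurent coefficient at $z=1$ is a nonzero endomorphism of the tensor square of an evaluation module. That module is irreducible [MT], so this coefficient is a scalar. The normalization then forces $\check R(1)=1$.

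Hence $\det\check R_{j,j+1}(z)>0$ on the multiplicity space for $t<z\le1$. This interval contains $q,q^2,\dots,q^{k-1}$. ∎
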